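\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed Type Monge-Amp\`ere Equations]
{A Direct Proof of Khuri's Theorem on Mixed Type Monge-Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khuri proved that the Darboux equation and the equation of prescribed Gaussian
curvature are locally solvable if some directional derivative of the curvature $K$
dominates $|\nabla K|+|K|$. We give a short, self-contained proof that uses neither
the Nash-Moser iteration nor any existence theory for linear mixed type equations.
After a Legendre transformation built from distance functions, the theorem follows
from one energy inequality and Schauder's fixed point theorem.
\end{abstract}
\maketitle

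\section{Introduction}\label{sec1}

Two classical questions about surfaces in $\mathbb{R}^3$ lead to Monge-Amp\`ere
equations whose type is decided by the curvature. The first is whether a
2-dimensional Riemannian metric $h$, with Gaussian curvature $K$, is locally induced
by an embedding in $\mathbb{R}^3$. This amounts to finding a solution with
$|\nabla_h z|<1$ of the Darboux equation
\begin{equation}\label{darboux}
\det\nabla_{ij}z=K(\det h)(1-|\nabla_h z|^2).
\end{equation}
The second is whether a given function $K$ on the plane is locally the curvature of
a graph, that is, whether one can solve
\begin{equation}\label{graph}
\det\partial_{ij}z=K(1+|\nabla z|^2)^2.
\end{equation}
These equations are elliptic where $K>0$ and hyperbolic where $K<0$. Lin \cite{Lin}
treated a change of sign with $\nabla K\neq0$, and Han \cite{Han1} simplified his
proof. Changes of sign to finite order across one curve were studied in
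\cite{Han2,Khuri1}, and zero sets formed by two transversal curves in
\cite{HanKhuri}. In the negative direction, the recent preprint \cite{OpenAI}
constructs a smooth metric with no smooth local isometric immersion in
$\mathbb{R}^3$. Our purpose is to give a simpler proof of the following theorem of
Khuri \cite{Khuri2}, which allows $K$ to change sign to infinite order and to vanish
on sets with interior.

\begin{theorem}\label{main}
Let $K$ be smooth near a point $o$, and assume that near $o$
\begin{equation}\label{hypK}
\nabla_VK\geq\varepsilon(|\nabla K|+|K|)
\end{equation}
for a smooth vector field $V$ and a constant $\varepsilon>0$. Then for every integer
$m\geq2$, each of the equations \eqref{darboux} and \eqref{graph} has a $C^m$ solution,
with $|\nabla z|<1$, in some neighborhood of $o$.
\end{theorem}

As in \cite{Khuri2}, the metric $h$ is smooth and the neighborhood may depend on $m$.

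The proof in \cite{Khuri2} has two parts. First, a linear mixed type boundary value
problem is solved by duality in anisotropic Sobolev spaces of negative order, with the
help of a second, auxiliary boundary value problem, and regularity and uniqueness are
established. The resulting estimate loses a derivative. The second part, taken from
\cite{HanKhuri}, consists of a normal form for the linearized equations, tame
estimates, and a Nash-Moser iteration.

We need neither part. A single change of variables turns both nonlinear equations
into an equation
\begin{equation}\label{model}
u_{yy}+F(x,y,u_x,u_y,u_{xx},u_{xy})=0,
\end{equation}
and we solve \eqref{model} directly on a thin strip. In the following statement $D$
denotes the gradient with respect to all variables.

\begin{theorem}\label{strip}
Let $F(x,y,p,q,\xi,\eta)$ be smooth near $0\in\mathbb{R}^6$. Assume that $F$ vanishes
on the $x$-axis, that $F_\eta(0)=0$, and that near $0$
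\begin{equation}\label{hypF}
|F_p|+|F_\xi|+|F_\eta|+|DF_\xi|+|DF_\eta|\leq C_0F_{\xi x}
\end{equation}
for a constant $C_0>0$. Then for every $m\geq2$ there are $\rho,C>0$ such that, for all
small $\delta>0$, equation \eqref{model} has a $C^m$ solution on
$\{|x|<\rho,\ |y|<\delta\}$ with $|Du|\leq C\delta^2$ and $|D^2u|\leq C\delta$.
\end{theorem}

The idea can be seen on the operator $\partial_y^2+K\partial_x^2$. In \cite{Khuri2}
the field $V$ points along $\partial_y$, as for the Tricomi operator. We make it point
along $\partial_x$, as for the Keldysh operator. Differentiating $s$ times in $x$ then
produces the term $sK_x\partial_x$. This term has a favorable sign, and for large $s$
it absorbs every term that could cost a derivative. All other errors are absorbed by
the Poincar\'e inequality on the strip.

Several ingredients have precedents. Multipliers along $\partial_x$ and singular
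perturbations were used for equations of Keldysh type by Kuz'min
\cite{Kuzmin1,Kuzmin2} and by Bae, Duan, and Xie \cite{BDX}. Their sign conditions are
strict, whereas both sides of \eqref{hypF} may vanish. Positivity that improves under
differentiation goes back to Moser \cite{Moser}; it was applied to isometric embedding
in \cite{CCSWY}, together with an extension of the equation that preserves positivity.
Obtaining solutions directly from a nonlinear energy inequality is the approach of
Kato \cite{Kato}, and G\"unther \cite{Gunther} proved local solvability in this way for
two classes of mixed type equations. Our change of variables is a Riemannian substitute
for the partial Legendre transform, a standard tool for degenerate Monge-Amp\`ere
equations (see \cite{GuanPhong}). From \cite{Khuri2} we keep two devices: periodicity
in $x$, and a weight that solves an ODE so as to cancel a mixed term. No result of
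these papers is used below. Beyond elementary analysis and Riemannian geometry we use
only Schauder's theorem: a continuous map of a closed ball of a Banach space into a
compact subset of that ball has a fixed point.

Section \ref{sec2} describes the change of variables. Theorem \ref{strip} is proved in
Section \ref{sec3}, and Theorem \ref{main} is deduced in Section \ref{sec4}.

\section{Choosing the Independent Variables}\label{sec2}

Let $g=h$ and $f(r)=1-r^2$ in the case of \eqref{darboux}. Let $g$ be the Euclidean
metric and $f(r)=(1+r^2)^2$ in the case of \eqref{graph}. Both equations then read
\begin{equation}\label{MA}
\det\nabla^2z=Kf(|\nabla z|),
\end{equation}
with the determinant taken in a $g$-orthonormal frame. The curvature $K_g$ of $g$ is
either $K$ or $0$. If $V(o)=0$, then \eqref{hypK} forces $K\equiv0$ near $o$, and so
holds for every vector field. We may therefore assume, after changing $\varepsilon$,
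that $|V|=1$.

Let $\theta(t)$ be the unit vector at $o$ making angle $t$ with $V(o)$. Fix a small
$\ell>0$, and for $(P,t)$ near $(o,0)$ set
\[
S(P,t)=\operatorname{dist}\bigl(P,\exp_o(-\ell\theta(t))\bigr)-\ell .
\]
When applied to $S$ and its $t$-derivatives, $\nabla$ and $\Delta$ act on $P$ only.
We have
\[
|\nabla S|=1,\qquad S(o,t)=0,\qquad \nabla S(o,t)=\theta(t).
\]
The functions
\[
j=|\nabla S_t|,\qquad \kappa=\Delta S,\qquad \mu=j^2/\kappa
\]
are smooth and positive near $(o,0)$, because $j(o,t)=1$ and $\kappa$ is the curvature
of a small geodesic circle. Differentiating $|\nabla S|^2=1$ shows that
$\nabla S_t\perp\nabla S$ and that $\nabla S$ lies in the kernel of $\nabla^2S$. Hence
\begin{equation}\label{hessS}
\nabla^2S=\mu^{-1}\,\nabla S_t\otimes\nabla S_t .
\end{equation}

\begin{lemma}\label{levi}
The derivative of $\mu-S_{tt}$ along $\nabla S$ equals $K_g\,j^2/\kappa^2$.
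\end{lemma}

\begin{proof}
Denote the derivative along $\nabla S$ by a prime. Differentiating
$\langle\nabla S,\nabla S_t\rangle=0$ in $t$ gives $(S_{tt})'=-j^2$. Differentiating it
along $\nabla S_t$ gives $(j^2)'=-2\kappa j^2$. By the Riccati equation
$\kappa'=-\kappa^2-K_g$ for a distance function,
$\mu'=-j^2+K_g\,j^2/\kappa^2$.
\end{proof}

We now take the Legendre transform with generating function $rS(P,t)$. By the implicit
function theorem, the equations
\begin{equation}\label{defP}
S(P,t)=w_r,\qquad rS_t(P,t)=w_t
\end{equation}
determine $P$ near $o$ as a smooth function of $(r,t,w_r,w_t)$ near
$(\frac12,0,0,0)$. Note that $P=o$ whenever $w_r=w_t=0$. Given a function $w(r,t)$,
evaluate $K,\kappa,\mu,S_{tt}$ at this point $P$, and put
\[
a=w_{rr},\qquad b=w_{rt}-\frac{w_t}{r},\qquad k=\frac{Kf(r)}{r\kappa}.
\]

\begin{lemma}\label{legendre}
Let $w\in C^m$, $m\geq2$, with $(r,t,w_r,w_t)$ near $(\frac12,0,0,0)$. Assume that
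$a>0$, $ka<1$, and
\begin{equation}\label{eqw}
w_{tt}+r(\mu-S_{tt})+k\,\frac{r\mu a+b^2}{1-ka}=0 .
\end{equation}
Then $(r,t)\mapsto P$ is a local diffeomorphism, and $z=rw_r-w$, regarded as a function
of $P$, is a $C^m$ solution of \eqref{MA} with $|\nabla z|=r$.
\end{lemma}

\begin{proof}
Let $c=w_{tt}-rS_{tt}$, $\alpha=\langle\nabla S,dP\rangle$, and
$\beta=r\langle\nabla S_t,dP\rangle$. Differentiating \eqref{defP} gives
\[
\alpha=a\,dr+b\,dt,\qquad \beta=b\,dr+c\,dt .
\]
Equation \eqref{eqw} is equivalent to $c+r\mu=k(ac-b^2)$, and this implies
\[
(1-ka)(ac-b^2)=-(r\mu a+b^2)<0 .
\]
So $\alpha\wedge\beta\neq0$, and $(r,t)\mapsto P$ is a local $C^{m-1}$ diffeomorphism.
Since $z=rS(P,t)-w$, equations \eqref{defP} give $dz=r\alpha$, that is,
$\nabla z=r\nabla S(P,t)$. The right side is a $C^{m-1}$ function of $P$, so $z\in C^m$.
Differentiating once more and using \eqref{hessS},
\[
\nabla^2z=dr\otimes\alpha+\Bigl(dt+\frac{\beta}{r\mu}\Bigr)\otimes\beta .
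\]
The coframe $\alpha,\ \beta/(rj)$ is orthonormal. Therefore
\[
\det\nabla^2z=r^2j^2\,\frac{dr\wedge\bigl(dt+\beta/(r\mu)\bigr)}{\alpha\wedge\beta}
=r\kappa\,\frac{c+r\mu}{ac-b^2}=r\kappa k=Kf(r).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{strip}}\label{sec3}

Fix $\rho\in(0,1)$ so that on $[-3\rho,3\rho]^6$ the function $F$ is smooth, satisfies
the hypotheses, and has $|F_\eta|\leq1/(4C_0)$. We work on the cylinder
\[
\Omega=(\mathbb{R}/2\pi\mathbb{Z})\times[-\delta,\delta],\qquad \delta<\rho .
\]
Choose smooth functions $\zeta(x),\chi(x)\geq0$ on the circle as follows: $\zeta=1$ for
$|x|\leq2\rho$, and $\zeta$ is supported in $|x|<3\rho$; $\chi=0$ for $|x|\leq\rho$, and
$\chi=1$ for $2\rho\leq|x|\leq\pi$. For a constant $\Lambda>0$ set
\[
\widetilde F=\zeta F+\Lambda\chi p .
\]
This function vanishes on the $x$-axis and agrees with $F$ for $|x|\leq\rho$. Write
$J=(x,y,u_x,u_y,u_{xx},u_{xy})$, and for $\nu,\tau\in(0,1]$ consider the regularized
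problem
\begin{equation}\label{reg}
u_{yy}+\nu\,\partial_x^{10}u+\tau\widetilde F(J)=0\ \text{ in }\Omega,
\qquad u(x,\pm\delta)=0 .
\end{equation}
(The order $10$ is chosen only to make a Fourier series below converge absolutely.)

Let $X_n$ be the Banach space of functions on $\Omega$ that vanish at $y=\pm\delta$ and
have $\partial_x^iu$ and $\partial_x^iu_y$ continuous for $i\leq n$, with the norm
\[
|u|_n=\max_{i\leq n}\,\sup_\Omega|\partial_x^iu_y| .
\]
Note that $|\partial_x^iu|\leq\delta|u|_n$ for $i\leq n$. We will choose first $n$, then
$\Lambda$, and last $\delta$. Constants denoted by $C$, and those implicit in
$O(\cdot)$ and in the word ``bounded'', may depend on $F$, $n$, $\Lambda$, but not on
$\delta$, $\nu$, $\tau$, or $u$.

\begin{lemma}\label{apriori}
For every sufficiently large $n$ there are $\Lambda,C,\delta_0>0$ with the following
property. If $\delta<\delta_0$, and $u\in\bigcap_kX_k$ solves \eqref{reg} with
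$|u|_n\leq\delta$, then $|u|_n\leq C\delta^2$.
\end{lemma}

\begin{proof}
Let $n\geq15$, and put $s=n+11$, $v=\partial_x^su$, $\Phi=\tau\widetilde F$. Integrals
over $\Omega$ and the $L^2$ norm $\|\cdot\|$ refer to Lebesgue measure normalized to
have total mass one. The derivatives $\partial_x^iu$, $\partial_x^iu_y$ with $i\leq n$
will be called \emph{low}; they are at most $\delta$ in absolute value. Poincar\'e's
inequality in $y$ gives $\|v\|\leq\delta\|v_y\|$. So by Wirtinger's inequality in $x$,
those with $n<i\leq s$ have norm at most $\|v_y\|$.

\emph{Step 1: differentiating the equation.}
Expand $\partial_x^i(\Phi(J))$, $i\leq s+1$, by the chain rule. One term is
$(\partial_x^i\Phi)(J)$, which is $O(\delta)$ because $\Phi$ vanishes on the $x$-axis.
Every other term is a bounded function times a nonempty product of derivatives of $u$.
At most one factor of this product is not low, since such a factor uses at least $n-1$
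of the differentiations and $2(n-1)>s+1$. Thus a term with only low factors is
$O(\delta)$, and a term that involves only $\partial_x^ku$, $\partial_x^ku_y$ with
$k\leq s$ has norm at most $C(\delta+\|v_y\|)$. In particular \eqref{reg} gives
\begin{equation}\label{uyy}
|\partial_x^iu_{yy}|\leq C\delta\quad(i\leq n-10),\qquad
\|\partial_x^iu_{yy}\|\leq C(\delta+\|v_y\|)\quad(i\leq n+1).
\end{equation}
Applying $\partial_x^s$ to \eqref{reg} yields
\begin{equation}\label{eqv}
v_{yy}+\nu\,\partial_x^{10}v+Av_{xx}+Bv_{xy}+Nv_x+Qv_y+Ev+R=0,
\end{equation}
where the coefficients are the following functions on $\Omega$:
\begin{gather*}
A=\Phi_\xi(J),\qquad B=\Phi_\eta(J),\qquad
N=sA_x+\Phi_p(J),\qquad Q=sB_x+\Phi_q(J),\\
E=\tbinom s2A_{xx}+s\,(\Phi_p(J))_x .
\end{gather*}
The remainder $R$ involves only $\partial_x^ku$, $\partial_x^ku_y$ with $k\leq s-1$.
Hence
\begin{equation}\label{rem}
\|R\|+\|R_x\|\leq C(\delta+\|v_y\|).
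\end{equation}

\emph{Step 2: the energy identity.}
We multiply \eqref{eqv} by $\phi\,(v_x-v)$ and integrate, where
\[
\phi(x,y)=\exp\int_0^y(Q+B)(x,y')\,dy' .
\]
The function $\phi-1$ and its first five $x$-derivatives are $O(\delta)$. Write
$\simeq$ for equality up to an error at most $C\|v\|(\delta+\|v_y\|)$. If $\sigma$ and
$\sigma_x$ are bounded, then the integrals of
\[
\sigma v^2,\qquad \sigma vv_y,\qquad \sigma Rv,\qquad \sigma vv_x,\qquad \sigma Rv_x
\]
are all $\simeq0$; here we use \eqref{rem}, and integrate by parts in $x$ for the last
two. Since $v=v_x=0$ on $\partial\Omega$, there are no boundary terms in the following
integrations by parts:
\begin{align*}
\int\phi\,v_{yy}(v_x-v)&\simeq
  \int(\phi+\tfrac12\phi_x)v_y^2-\phi_yv_xv_y,\\
\int\phi Av_{xx}(v_x-v)&\simeq
  \int\bigl(\phi A-\tfrac12(\phi A)_x\bigr)v_x^2,\\
\int\phi Bv_{xy}(v_x-v)&\simeq
  \int-\tfrac12(\phi B)_yv_x^2+\phi Bv_xv_y,\\
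\int\phi\,(Nv_x+Qv_y+Ev+R)(v_x-v)&\simeq
  \int\phi Nv_x^2+\phi Qv_xv_y .
\end{align*}
The terms in $v_xv_y$ cancel, because $\phi_y=(Q+B)\phi$. The regularizing term
contributes
\[
\nu\int\partial_x^5v\;\partial_x^5(\phi v-\phi v_x)
\geq\nu(1-C\delta)\|\partial_x^5v\|^2\geq0 .
\]
Here we used the Leibniz rule, the identity
$-\int\phi\,\partial_x^5v\,\partial_x^6v=\frac12\int\phi_x(\partial_x^5v)^2$, and
Wirtinger's inequality $\|\partial_x^iv\|\leq\|\partial_x^5v\|$ for $0\leq i\leq5$.
For small $\delta$ we conclude that
\begin{equation}\label{energy}
\tfrac12\|v_y\|^2+\int\phi\,\Theta\,v_x^2\leq C\|v\|(\delta+\|v_y\|),
\end{equation}
where
\[
\Theta=(s-\tfrac12)A_x-\tfrac s2BB_x+\Phi_p(J)
+\Bigl(1-\frac{\phi_x}{2\phi}\Bigr)A-\tfrac12B_y-\tfrac12\bigl(\Phi_q(J)+B\bigr)B .
\]

\emph{Step 3: $\Theta\geq0$.}
Whatever $n$ and $\Lambda$ are, for small $\delta$ we have
\[
|J_x-(1,0,\dots,0)|\leq\frac1{2C_0},\qquad |J_x|,\,|J_y|\leq2,\qquad
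|\phi_x|\leq\phi ;
\]
the bound on $J_y$ uses \eqref{uyy}. Suppose first that $|x|\leq2\rho$, and let
$\omega=\tau F_{\xi x}(J)$. Then \eqref{hypF} gives $\omega\geq0$ and
\[
A_x\geq\tfrac12\omega,\qquad \Phi_p(J)\geq-C_0\omega,\qquad
|A|,\,|B|,\,|B_x|,\,|B_y|\leq2C_0\omega .
\]
As $|B|\leq1/(4C_0)$, we also have $|BB_x|\leq\frac12\omega$. Hence
$\Theta\geq(\frac s4-C_1)\omega$, where $C_1$ depends only on $C_0$ and $\sup|F_q|$.
We require $n\geq4C_1$, so that $\Theta\geq0$ in this region.

If $2\rho\leq|x|\leq\pi$, then $\Phi_p=\tau\Lambda+\tau\zeta F_p$, while $\Phi_\xi$,
$\Phi_\eta$, $\Phi_q$ do not involve $\Lambda$. Hence $\Theta\geq\tau(\Lambda-C_2)$,
where $C_2>0$ depends only on $s$ and the $C^2$ norm of $\zeta F$. We take
$\Lambda=C_2$.

\emph{Step 4: conclusion.}
Now \eqref{energy} and $\|v\|\leq\delta\|v_y\|$ give
$\|v_y\|\leq C\delta(\delta+\|v_y\|)$. So $\|v_y\|\leq C\delta^2$ for small $\delta$.
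For $i\leq n$, the function $\partial_x^iu_y$ has a zero on each segment
$x=\text{const}$, by Rolle's theorem. The Sobolev inequality on the circle and
\eqref{uyy} therefore give
\[
|\partial_x^iu_y|\leq\int_{-\delta}^{\delta}\sup_x|\partial_x^iu_{yy}|\,dy
\leq C\delta\bigl(\|\partial_x^iu_{yy}\|+\|\partial_x^{i+1}u_{yy}\|\bigr)
\leq C\delta^2 .\qedhere
\]
\end{proof}

Fix $n\geq m+10$ and $\Lambda$ as in the lemma, and take $\delta<\delta_0$ with
$C\delta^2<\delta$. We next solve \eqref{reg} with $\tau=1$.

Let $Y_k$ be the Banach space of functions on $\Omega$ with $k$ continuous
$x$-derivatives. For $\gamma=\sum_l\gamma_l(y)e^{\mathrm{i}lx}\in Y_{k-2}$, where
$k\geq4$, let $u_l$ solve
\[
u_l''-\nu l^{10}u_l=\gamma_l,\qquad u_l(\pm\delta)=0 .
\]
The maximum principle gives $\nu l^{10}\sup|u_l|\leq\sup|\gamma_l|$, and hence
$\sup|u_l''|\leq2\sup|\gamma_l|$. Interpolating between these bounds (or using Rolle's
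theorem if $l=0$), we get
\[
\sup|u_l'|\leq C'(1+|l|)^{-5}\sup|\gamma_l|
\leq C''(1+|l|)^{-k-3}\|\gamma\|_{Y_{k-2}},
\]
with $C',C''$ depending on $\nu,\delta,k$. So the series
$\mathcal G\gamma=\sum_lu_l(y)e^{\mathrm{i}lx}$ converges in the norm of operators from
$Y_{k-2}$ to $X_{k+1}$, and $(\partial_y^2+\nu\partial_x^{10})\mathcal G\gamma=\gamma$.
Each term is a compact operator by the Arzel\`a-Ascoli theorem, and so $\mathcal G$ is
compact.

It follows that $Tu=-\mathcal G(\widetilde F(J))$ maps the ball $\{|u|_n\leq\delta\}$
continuously into a compact subset of $X_n$. Apply Schauder's theorem to $T$ followed by
the radial retraction onto this ball. We obtain $u$ in the ball with
\[
u=\tau Tu,\qquad \tau=\delta/\max(\delta,|Tu|_n).
\]
This $u$ solves \eqref{reg}. It lies in every $X_k$, since $u\in X_k$ implies
$Tu\in X_{k+1}$. Lemma \ref{apriori} gives $|u|_n\leq C\delta^2<\delta$, which forces
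$\tau=1$.

Finally let $\nu\to0$. By \eqref{uyy}, the functions $\partial_x^iu_y$ with $i\leq m$
are uniformly Lipschitz, so a sequence of these solutions converges in $X_m$. As
$|\nu\partial_x^{10}u|\leq\nu\delta$, the derivatives $u_{yy}$ converge uniformly too,
and the limit satisfies $u_{yy}=-\widetilde F(J)$. For $|x|<\rho$ this is
\eqref{model}. The bounds $|Du|\leq C\delta^2$ and $|D^2u|\leq C\delta$ pass to the
limit. The derivatives $\partial_x^i\partial_y^lu$ with $i+l\leq m$ are continuous for
$l\leq1$. By induction they are continuous for all $l$, because the equation expresses
$u_{yy}$ through derivatives of order at most two, and of order at most one in $y$.
Thus $u\in C^m$, and Theorem \ref{strip} is proved.

\section{Proof of Theorem \ref{main}}\label{sec4}

Write \eqref{eqw} as $w_{tt}+\mathcal F(r,t,w_r,w_t,w_{rr},w_{rt})=0$. Choose $a_0>0$
with $ka_0<1$ at $(r,t,P)=(\frac12,0,o)$, so that $\mathcal F$ is smooth near
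$(\frac12,0,0,0,a_0,0)$. The function
\[
w_0=\tfrac12a_0(r-\tfrac12)^2-\tfrac12e(r)t^2,\qquad
e(r)=\mathcal F\bigl(r,0,a_0(r-\tfrac12),0,a_0,0\bigr),
\]
satisfies \eqref{eqw} along $t=0$. Since $S_{tt}(o,0)=0$, we have
$e(\frac12)=\frac12\mu/(1-ka_0)>0$. With a constant $\lambda$ to be chosen, substitute
\[
r=\tfrac12+x+\lambda x^2,\qquad t=y,\qquad w=w_0+u(x,y).
\]
Then \eqref{eqw} takes the form \eqref{model}, with
\[
F=\mathcal F\Bigl(r,\,y,\,\partial_rw_0+\frac p{r_x},\,\partial_tw_0+q,\,
\partial_r^2w_0+\frac{\xi}{r_x^2}-\frac{2\lambda p}{r_x^3},\,
\partial_r\partial_tw_0+\frac{\eta}{r_x}\Bigr)-e(r).
\]

We check the hypotheses of Theorem \ref{strip}. By the choice of $w_0$, the function $F$
vanishes on the $x$-axis. Also $F_\eta(0)=0$, since $b=0$ at the origin. By \eqref{eqw},
\[
F=G+K(P)H,\qquad G=r(\mu-S_{tt})(P,y)-e(r),
\]
where $H$ is smooth and $P$, $G$ depend only on $(x,y,p,q)$. Differentiating
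\eqref{defP} in $p$ gives $P_p=\nabla S/r_x$. So Lemma \ref{levi} yields
$|G_p|\leq C|K_g(P)|\leq C|K(P)|$. Consequently the left side of \eqref{hypF} is at most
$C(|\nabla K|+|K|)(P)$.

For the right side, we compute
\[
F_\xi=K(P)\,\psi,\qquad
\psi=\frac{f(r)\,(r\mu+kb^2)}{r\kappa\,(1-ka)^2\,r_x^2}.
\]
The factor $\psi$ is positive near the origin. On the $x$-axis it has the form
$\psi_0(r)/r_x^2$, with $\psi_0$ independent of $\lambda$. Thus
$\psi_x(0)=\psi_0'(\frac12)-4\lambda\psi_0(\frac12)$, and we choose $\lambda$ so that
$\psi_x(0)=0$. On the $x$-axis, \eqref{defP} reads $S(P,0)=a_0(r-\frac12)$ and
$S_t(P,0)=0$. Hence $P_x(0)=a_0\nabla S(o,0)=a_0V(o)$. By \eqref{hypK} and continuity,
near the origin of $\mathbb{R}^6$ we have
\begin{align*}
F_{\xi x}&=\psi\,\langle\nabla K,P_x\rangle+\psi_xK\\
&\geq a_0\psi\,\nabla_VK-\psi\,|P_x-a_0V|\,|\nabla K|-|\psi_x|\,|K|
\geq\tfrac12\varepsilon a_0\psi\,(|\nabla K|+|K|),
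\end{align*}
with $K$ and $V$ evaluated at $P$. This proves \eqref{hypF}.

For each small $\delta$, Theorem \ref{strip} now provides a $C^m$ solution $w=w_0+u$ of
\eqref{eqw} on the disc $x^2+y^2\leq\delta^2/4$. On this disc
$(r,t,w_r,w_t,w_{rr},w_{rt})$ is within $O(\delta)$ of $(\frac12,0,0,0,a_0,0)$, so
Lemma \ref{legendre} applies.

It remains to see that $P$ takes the value $o$. In the variables $Z=(x,y)$ we have, on
the disc,
\[
Dw(Z)=MZ+O(\delta^2),\qquad M=\operatorname{diag}\bigl(a_0,-e(\tfrac12)\bigr).
\]
For small $\delta$ the map $Z\mapsto Z-M^{-1}Dw(Z)$ therefore sends the disc into its
interior, and so it has an interior fixed point. At this point $w_r=w_t=0$, and hence
$P=o$. Lemma \ref{legendre} gives a $C^m$ solution $z$ of \eqref{MA} in a neighborhood
of $o$, with $|\nabla z|=r<1$. Theorem \ref{main} is proved.

\end{document}
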